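\documentclass{article}
\usepackage[parfill]{parskip}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ri}{\mathrm i}
\newcommand{\rd}{\mathrm d}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\hT}{\widehat\Theta}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
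\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the Tracy--Widom to Gaussian transition\\ for sparse random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Landon and Yau showed that the fluctuations of the extreme eigenvalues of sparse random matrices, such as the centered adjacency matrix of $G(N,p)$, change from Tracy--Widom to Gaussian at $p\sim N^{-2/3}$. We give a short proof of their rigidity and fluctuation theorems, including the polynomial rate of convergence. Both follow from one comparison with the GOE, based on the orthogonal invariance of the test function. The only spectral estimate that we quote for sparse matrices is that the entries of the Green's function are bounded. The proof gives Gaussian fluctuations for $N^{-1}\ll p\ll N^{-2/3}$, and Tracy--Widom fluctuations around the randomly shifted edge for $p\gg N^{-5/6}$.
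\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}\label{s:intro}

This paper concerns the largest and smallest eigenvalues of sparse random matrices. The basic model is the adjacency matrix of the Erd\H{o}s--R\'enyi graph $G(N,p)$, centered and scaled so that its spectrum is close to $[-2,2]$. Write $q=\sqrt{Np}$. Two sources of randomness compete at the edge. Tracy--Widom fluctuations have size $N^{-2/3}$, while the fluctuation of the number of edges moves the end of the spectrum by a nearly Gaussian amount $\cX$ of size $N^{-1/2}q^{-1}$. The two are comparable at $q=N^{1/6}$.

The Tracy--Widom limit was established for $q\gg N^{1/3}$ by Erd\H{o}s, Knowles, Yau and Yin \cite{EKYY1,EKYY2}, and for $q\gg N^{1/6}$ by Lee and Schnelli \cite{LS}. Huang, Landon and Yau \cite{HLY} identified $\cX$ and proved the transition, for $q\gg N^{1/9}$. He and Knowles \cite{HK} extended the Gaussian limit to $1\ll q\ll N^{1/6}$. With further random corrections to the edge, Lee \cite{Lee} obtained optimal rigidity and Huang and Yau \cite{HY} obtained the Tracy--Widom law for all $q\gg1$.

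The proofs in \cite{HLY,HY} have three steps.
\begin{enumerate}
\item Prove rigidity by constructing a random self-consistent equation for the Stieltjes transform, estimating its high moments and analyzing its stability.
\item Add a small Gaussian component, and apply the edge universality of Dyson Brownian motion \cite{LY}.
\item Remove that component by a Green's function comparison.
\end{enumerate}
For $q\gg N^{1/6}$, Bucht, Schnelli and Xu \cite{BSX} obtain a quantitative result by comparing directly with a Gaussian matrix around the random edge. They take rigidity as an input and verify the required cancellations by computer. Bourgade and Huang \cite{BH} offer another replacement for the last two steps, a characterization of the Airy process by its loop equations.

Our proof consists of the comparison alone. We interpolate between the sparse matrix and the GOE, and differentiate the expectation of a function $\Phi$ of the eigenvalues near the edge. This produces averaged derivatives of $\Phi$ in the matrix entries, which are indexed by graphs. Instead of expanding them into monomials in the Green's function, we use three identities.
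\begin{enumerate}
\item The invariance of $\Phi$ under rotations reduces every graph to disjoint cycles.
\item The determinant formula for a finite rank perturbation reduces cycles to those of length one and two. The cycle of length one is a translation of the spectrum.
\item A loop equation eliminates the cycle of length two.
\end{enumerate}
What is left is a deterministic drift of the edge. The error is small relative to $\bE\Phi$, so the comparison also transfers events of overwhelming probability, and rigidity is inherited from the GOE. No recursive moment estimate, stability analysis, free convolution or Dyson Brownian motion is needed. The contribution is this proof; the works \cite{Lee,HY} contain finer statements for small $q$.

Several ingredients come from earlier work. Following a moving edge along an interpolation is from \cite{LS,HLY}. Bernoulli interpolation with an induction on scales was used by Knowles and Yin \cite{KY}. Self-consistent and loop equations cancel the leading terms of a comparison in \cite{HY,HMY}. Our treatment of vertices of odd degree is a version of the unmatched index argument \cite{EYY,SX}. Infinitesimal rotations are familiar from Stein's method \cite{CM}, and the smoothing of eigenvalues in Section \ref{s:edge} is a variant of that in \cite{LLM}.

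\emph{Organization.} The remainder of this section contains the model and the results. Section \ref{s:rig} states the comparison theorem and deduces rigidity from it, and Section \ref{s:edge} deduces the edge statistics. The comparison theorem is proved in Section \ref{s:comp}. Appendix \ref{a:L} computes the location of the edge.

\emph{Conventions.} The constants $C,c>0$ do not depend on $N$. The relation $X\ll Y$ means that $X\le N^{-c}Y$ for some $c$ and all large $N$. An event holds with overwhelming probability (w.o.p.) if, for each $D$, its probability is at least $1-N^{-D}$ for large $N$. For events depending on $t\in[0,1]$, this bound is required for every $t$, uniformly.

\subsection{Sparse random matrices}

\begin{definition}\label{d:H}
Fix $\fa>0$ and let $N^{\fa}\le q\le C\sqrt N$. A sparse random matrix is a real symmetric $N\times N$ matrix $H$ whose entries $(h_{ij})_{i\le j}$ are independent and centered, have moments depending only on whether $i=j$, and satisfy
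\[
\bE h_{12}^2=\frac1N,\qquad \bE|h_{ij}|^r\le\frac{C_r}{Nq^{r-2}}\quad(r\ge2).
\]
\end{definition}

The cumulant assumptions of \cite{HLY} imply these moment bounds. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $H$, and set
\[
\sigma_r=N\,\bE h_{12}^r=O(q^{2-r}),\qquad \cX=\cX(H)=\frac1N\Tr H^2-1 .
\]
Rosenthal's inequality shows that, for each $\delta>0$,
\begin{equation}\label{e:X}
|\cX|\le N^{\delta-1/2}q^{-1}\quad\text{w.o.p.}
\end{equation}
Throughout, $W=(w_{ij})$ is a GOE matrix independent of $H$, with $\bE w_{ij}^2=(1+\delta_{ij})/N$ and eigenvalues $\mu_1\ge\dots\ge\mu_N$. It satisfies Definition \ref{d:H} with $q=\sqrt N$.

\subsection{Main Results}

We quote two standard facts. The first is a weak consequence of the local semicircle law \cite[Theorem 2.8]{EKYY1}; see \cite{HKM} and \cite[Section 2]{HK} for general diagonal variances. The second follows from the local law and rigidity for the GOE \cite{EYY}.

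\begin{theorem}\label{t:input}
\begin{enumerate}
\item[(i)] W.o.p., $\max_{i,j}|(H-z)^{-1}_{ij}|\le2$ for all $z$ with $|\Re z|\le3$ and $N^{-2/3}\le\Im z\le1$.
\item[(ii)] Let $N^{-2/3}\ll\ell\le1$. W.o.p., $W$ has no eigenvalue above $2+\ell/2$, has at least $cN\ell^{3/2}$ eigenvalues above $2-\ell/2$, and satisfies $|N^{-1}\Tr(W-E-\ri\ell)^{-1}+1|\le C\sqrt\ell$ for all $|E-2|\le\ell/2$.
\end{enumerate}
\end{theorem}

The first result locates the extreme eigenvalues.

\begin{theorem}\label{t:rig}
Let $H$ be as in Definition \ref{d:H}. There is a deterministic number
\begin{equation}\label{e:L}
L=2+\sigma_4+\sigma_6-\tfrac14\sigma_4^2+O(q^{-6})
\end{equation}
such that, for every fixed $k\ge1$ and $\delta>0$, w.o.p.
\[
|\lambda_k-L-\cX|+|\lambda_{N+1-k}+L+\cX|\le N^\delta\Big(\frac1{N^{2/3}}+\frac1{N^{1/2}q^2}\Big).
\]
\end{theorem}

Since $N^{-1/2}q^{-2}\le N^{-2/3}+q^{-8}$, this contains the bound $N^\delta(N^{-2/3}+q^{-6})$ of \cite{HLY}. The assumption $q\ge N^\fa$ loses nothing there: for $1\le q\le N^{\delta/12}$, that bound follows from the elementary estimate $\bE\Tr H^{2r}\le C_rN$.

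\begin{corollary}\label{c:ER}
Let $A$ be the adjacency matrix of $G(N,p)$, where $N^{-1}\ll p\ll N^{-2/3}$. Its second largest eigenvalue satisfies
\[
\sqrt{N/2}\,\big(\lambda_2(A)-\sqrt{Np}\,L\big)\longrightarrow\mathcal N(0,1)
\]
in distribution. If $p\gg N^{-7/9}$, one may replace $L$ by $2+(Np)^{-1}+\frac34(Np)^{-2}$.
\end{corollary}

The second result identifies the joint law of $\cX$ and the remaining fluctuations.

\begin{theorem}\label{t:TW}
Let $H$ be as in Definition \ref{d:H}, with $q\ge N^{1/12+\delta}$ for some $\delta>0$. There is $c=c(\fa,\delta)>0$ such that, for every fixed $k$ and bounded Lipschitz $F:\bR^{k+1}\to\bR$,
\[
\bE F\Big(\big(N^{2/3}(\lambda_i-L-\cX)\big)_{i\le k},N^{2/3}\cX\Big)
=\bE F\Big(\big(N^{2/3}(\mu_i-2)\big)_{i\le k},N^{2/3}\cX\Big)+O(N^{-c}).
\]
On the right, $\cX$ is independent of the $\mu_i$. In particular, for bounded Lipschitz $F:\bR^k\to\bR$,
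\[
\bE F\Big(\big(N^{2/3}(\lambda_i-L)\big)_{i\le k}\Big)
=\bE F\Big(\big(N^{2/3}(\mu_i-2+\cX)\big)_{i\le k}\Big)+O(N^{-c}).
\]
The same statements hold with $-\lambda_{N+1-i}$ in place of $\lambda_i$.
\end{theorem}

This contains both parts of the fluctuation theorem of \cite{HLY}, which treat $N^{1/9}\ll q\le CN^{1/6}$ and $q=CN^{1/6}$.

\begin{remark}
Our $L$ agrees with the constant defined in \cite{HLY} to the accuracy required there; see Appendix \ref{a:L}. In the December 2017 version of that paper, Corollary \ref{c:ER} is printed with $\sqrt N$ in place of $\sqrt{N/2}$ and with $-\frac54$ in place of $\frac34$. Our normalization agrees with \cite{HK}, and the appendix explains the coefficient.
\end{remark}

\section{Edge Rigidity by Comparison}\label{s:rig}

For $t\in[0,1]$, define a symmetric matrix $H_t=(v_{ij})$ by tossing an independent coin for each $i\le j$: take $v_{ij}=h_{ij}$ with probability $t$, and $v_{ij}=w_{ij}$ otherwise. Then $H_0=W$, $H_1=H$, and $H_t$ satisfies Definition \ref{d:H} uniformly in $t$. In \eqref{e:ode} we define deterministic functions with
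\begin{equation}\label{e:Lt}
L_0=2,\qquad\tau_0=1,\qquad|L_t-2|+|\tau_t-1|=O(q^{-2}).
\end{equation}
They depend only on $\fa$ and the even moments $\sigma_4,\sigma_6,\dots$, and $L:=L_1$ satisfies \eqref{e:L}. The number $-\tau_t$ will be the value of the Stieltjes transform at the edge. We move the edge to the origin by setting
\[
M_t=H_t-\big(L_t+\cX(H_t)\big)I .
\]
For a symmetric matrix $M$, write $G(z)=(M-z)^{-1}$ and $m(z)=N^{-1}\Tr G(z)$, and write $m_t$ when $M=M_t$. Fix a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\begin{definition}\label{d:test}
Given a scale $\ell$ and $\eps>0$, an \emph{observable} is a function of $(M,\tau)$ of one of two types.
\begin{enumerate}
\item[(a)] $Y=\ell^{-1/2}\Re[\omega(m(\ri\ell)+\tau)]$, where $\omega\in\{\pm1,\pm\ri\}$.
\item[(b)] $Y=\Lambda^{-1}\Tr\chi(nM/\ell-j)$, where $\Lambda\ge1$, $1\le n\le N^\eps$ and $|j|\le N^\eps$. Here we require that, for all $t$, w.o.p.\ $M_t$ has at most $N^\eps\Lambda$ eigenvalues in $J=[j\ell/n,(j+1)\ell/n]$.
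\end{enumerate}
A \emph{test function} is $\Phi(M,x,\tau)=F(Y_1,\dots,Y_d,x/\ell)$, where $x\in\bR$, the $Y_i$ are observables, $d\le N^\eps$, and $F$ is smooth with
\[
1\le F\le N^{C},\qquad|\del^\gamma F|\le C_{|\gamma|}N^{|\gamma|\eps}F\quad\text{for all multi-indices }\gamma.
\]
We put $\Phi_t=\Phi(M_t,\cX(H),\tau_t)$.
\end{definition}

\begin{theorem}\label{t:comp}
For every $\delta>0$ there is $\eps=\eps(\fa,\delta)>0$ with the following property. Suppose that $\max(N^{-2/3},N^{\delta-1/2}q^{-2})\le\ell\le1$ and that, for all $t$,
\begin{equation}\label{e:apriori}
|m_t(\ri\ell)+\tau_t|\le N^\eps\sqrt\ell\quad\text{w.o.p.}
\end{equation}
Then every test function satisfies $\bE\Phi_t=(1+O(N^{-\eps}))\,\bE\Phi_0$, uniformly in $t$.
\end{theorem}

The proof is given in Section \ref{s:comp}. It does not use the consequences that we now draw.

\begin{corollary}\label{c:transfer}
In the setting of Theorem \ref{t:comp}, let $Y$ be an observable or its negative, and let $a\in\bR$. If $Y\le a$ w.o.p.\ at $t=0$, then $Y<a+1$ w.o.p.\ for all $t$.
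\end{corollary}
\begin{proof}
For each fixed $D$, $\Phi=N^{D\chi(Y-a)}$ is a test function with $\bE\Phi_0\le2$. Hence $\bE\Phi_t\le3$, and $\bP(Y\ge a+1)\le3N^{-D}$ at time $t$.
\end{proof}

\subsection{Proof of Theorem \ref{t:rig} and Corollary \ref{c:ER}}

For $\ell\le\ell'$ and $\lambda\in\bR$ we have $|\lambda-\ri\ell'|\le(\ell'/\ell)|\lambda-\ri\ell|$, so $|m(\ri\ell)-m(\ri\ell')|\le(\ell'/\ell)\Im m(\ri\ell')$. For real $\tau$, it follows that
\begin{equation}\label{e:scale}
|m(\ri\ell)+\tau|\le2(\ell'/\ell)\,|m(\ri\ell')+\tau|.
\end{equation}
We also use the elementary bound
\begin{equation}\label{e:count}
\#\{\text{eigenvalues of $M$ in }[-a\ell,a\ell]\}\le(1+a^2)N\ell\Im m(\ri\ell).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:rig}]
Fix a small $\delta>0$, take $\eps$ from Theorem \ref{t:comp}, and let $\ell_*=N^\delta(N^{-2/3}+N^{-1/2}q^{-2})$. Let $\ell_*\le\ell\le1$. Since $|\cX(W)|\le\ell/2$ w.o.p., Theorem \ref{t:input}(ii) gives the following w.o.p.: $|m_0(\ri\ell)+1|\le C_0\sqrt\ell$, and $M_0$ has no eigenvalue above $\ell$ and at least $cN\ell^{3/2}$ above $-\ell$. We transfer these three facts in turn.

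\emph{Step 1: the Stieltjes transform.} We claim that, for all $t$ and $\ell_*\le\ell\le1$,
\begin{equation}\label{e:law}
|m_t(\ri\ell)+\tau_t|\le(2C_0+3)\sqrt\ell\quad\text{w.o.p.}
\end{equation}
This is trivial for $\ell=1$. If it holds at a scale $\ell'\in[\ell,N^{\eps/2}\ell]$, then \eqref{e:scale} gives \eqref{e:apriori} at scale $\ell$. Corollary \ref{c:transfer} for the four observables of type (a) then gives \eqref{e:law} at scale $\ell$. Every scale is reached in a bounded number of steps. From now on, $\ell=\ell_*$.

\emph{Step 2: the upper bound.} Let $\mathcal N_j$ be the number of eigenvalues of $M_t$ in $[j\ell,\infty)$, and let $\Lambda_j=\max(N^{1-j\eps},1)$. Suppose that $\mathcal N_j\le\Lambda_{j-1}$ w.o.p.\ for all $t$, as is the case for $j=1$. Then $Y=\Lambda_j^{-1}\Tr\chi(M/\ell-j)$ is an observable, and it vanishes w.o.p.\ at $t=0$. By Corollary \ref{c:transfer}, $\mathcal N_{j+1}\le\Lambda_jY<\Lambda_j$ w.o.p.\ for all $t$. For $j=\lceil1/\eps\rceil$, this says that $\mathcal N_{j+1}=0$.

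\emph{Step 3: the lower bound.} Let $\Lambda=cN\ell^{3/2}/2\ge k$. By \eqref{e:count} and \eqref{e:law}, $Y=\Lambda^{-1}\Tr\chi(M/\ell+2)$ is an observable. W.o.p.\ $Y\ge2$ at $t=0$, so $Y>1$ w.o.p.\ for all $t$. Hence $M_t$ has at least $k$ eigenvalues above $-2\ell$.

We have shown that, for all $t$,
\begin{equation}\label{e:rigt}
|\lambda_k(M_t)|\le C\ell_*\quad\text{w.o.p.}
\end{equation}
Take $t=1$ and recall that $\delta$ is arbitrary. For the smallest eigenvalues, apply the result to $-H$, which has the same $L$ and $\cX$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ER}]
Let $q=\sqrt{Np}$ and $H=(A-\bE A)/(q\sqrt{1-p})$. Since $\bE A+pI$ is positive semidefinite of rank one, interlacing gives
\[
q\sqrt{1-p}\,\lambda_2\le\lambda_2(A)+p\le q\sqrt{1-p}\,\lambda_1 .
\]
For $1\ll q\ll N^{1/6}$, Theorem \ref{t:rig} now yields $\sqrt N(\lambda_2(A)-qL)=\sqrt Nq\cX+o(1)$ w.o.p. Moreover,
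\[
\cX=\frac{2(1-2p)}{Nq^2(1-p)}\sum_{i<j}(A_{ij}-p)-\frac1N ,
\]
so $\sqrt Nq\cX\to\mathcal N(0,2)$. The last assertion follows from \eqref{e:L}, because $\sigma_4=q^{-2}+O(1/N)$ and $\sigma_6=q^{-4}+O(1/N)$.
\end{proof}

\section{Edge statistics: Proof of Theorem \ref{t:TW}}\label{s:edge}

The assumption on $q$ permits $\ell=N^{-2/3}$ in Theorem \ref{t:comp}. Take $\eps<1$ from that theorem and put $n=\lfloor N^{\eps/3}\rfloor$. The estimates \eqref{e:law} and \eqref{e:rigt} were proved for arbitrarily small $\delta$, so they are available at the scale $n\ell$. Combined with \eqref{e:scale} and \eqref{e:count}, they give \eqref{e:apriori} and show that w.o.p.\ $M_t$ has $O(n^{3/2})$ eigenvalues in $[-n\ell,n\ell]$, among them the $k$ largest.

Thus $Y_j=\Tr\chi(nM/\ell-j)$ is an observable for $-n^2\le j<n^2$. Let $\nu_i=\lambda_i(M)/\ell$ and
\[
\tilde\nu_i=-n+\frac1n\sum_{j=-n^2}^{n^2-1}\chi(Y_j-i+1).
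\]
The summand is $1$ if $n\nu_i\ge j+1$, and $0$ if $n\nu_i\le j$. Hence $|\tilde\nu_i-\nu_i|\le1/n$ whenever $|\nu_i|\le n$.

Adding a constant, we may assume that $F\ge1$. Let $F_n$ be a mollification of $F$ on the scale $1/n$. Then $\Phi=F_n(\tilde\nu_1,\dots,\tilde\nu_k,x/\ell)$ is a test function, and w.o.p.\ it equals $F(\nu_1,\dots,\nu_k,x/\ell)+O(1/n)$. At $t=1$ we have $\nu_i=N^{2/3}(\lambda_i-L-\cX)$. At $t=0$ we have $\nu_i=N^{2/3}(\mu_i-2)+O(N^{-1/4})$ w.o.p., by \eqref{e:X} for $W$. At both times $x=\cX(H)$. The first assertion is therefore the estimate $\bE\Phi_1=\bE\Phi_0+O(N^{-\eps})$. The second follows by adding the last argument to the others, and the third by considering $-H$.\qed

\section{Comparison: Proof of Theorem \ref{t:comp}}\label{s:comp}

We fix $t$ and estimate $\frac{\rd}{\rd t}\log\bE\Phi_t$. Write $\tau=\tau_t$ and
\begin{equation}\label{e:par}
\alpha=\frac1{N\ell},\quad\Psi=\sqrt\ell,\qquad\text{so that}\qquad\frac1N\le\alpha\le\Psi\le1,\quad\alpha\Psi^2=\frac1N .
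\end{equation}
Let $K=\lceil2/\fa\rceil+6$, so that $q^{1-K}\le N^{-2}$. The number of derivatives taken below is bounded by a constant $K'$ depending only on $K$. In this section, $X\lesssim Y$ and $X=\tO(Y)$ mean that $|X|\le N^{C\eps}Y$ for large $N$, with $C$ depending only on $\fa$. We choose $\eps$ at the end. Until Section \ref{s:end}, $L_t$ and $\tau_t$ are any smooth functions satisfying \eqref{e:Lt}.

The derivatives of $\Phi$ are bounded by powers of $N$, and $\Phi\ge1$. By the Cauchy--Schwarz inequality, we may therefore ignore the complement of an event of overwhelming probability in all expectations below.

Let $\del_B$ be the derivative with respect to $M$ in the direction $B$. For vectors $f,g$, let $\del_{fg}$ be the derivative in the direction $fg^T+gf^T$, and write $\del_{ij}=\del_{e_ie_j}$. Define
\[
U=\frac2N\del_I=\frac1N\sum_i\del_{ii},\qquad R=\frac2N\del_x,\qquad S=R-U .
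\]
For a differential operator $\cD$, possibly with random coefficients, put
\[
\av{\cD}=\bE\big[(\cD\Phi)(M_t,\cX(H),\tau_t)\big]\big/\,\bE\Phi_t .
\]
We identify a graph $\Gamma$ on vertices $1,\dots,d$, with loops and multiple edges allowed, with the operator
\[
\Gamma=\frac1{N^d}\sum_{i_1,\dots,i_d}\ \prod_{\text{edges }ab}\del_{i_ai_b}.
\]
Isolated vertices may be deleted, and disjoint unions correspond to products. Let $Z_n$ be the cycle of length $n$, and let $B_r$ consist of two vertices joined by $r$ edges. Thus $Z_1=U$, $Z_2=B_2$ and $B_0=1$. A \emph{term} is an operator $\Gamma R^s$. Its \emph{factors} are the components of $\Gamma$ and the $s$ copies of $R$.

\subsection{Expansion in one entry}

For each observable there is a complex measure $\varrho$ on $\{|\zeta|\lesssim1,\ 0<|\Im\zeta|\le2\}$ such that, with $y=|\Im\zeta|$,
\begin{equation}\label{e:rep}
\del_BY=\Re\int\Tr\big(G(\ell\zeta)B\big)\,\rd\varrho(\zeta),\qquad\int\rd\varrho=0,\qquad
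\int y^{-K'}\rd|\varrho|\lesssim\begin{cases}\alpha/\Psi&\text{for type (a)},\\1/\Lambda&\text{for type (b)}.\end{cases}
\end{equation}
For type (a) this is Cauchy's formula, with $\rd\varrho=-\frac{\omega\alpha}{2\pi\ri\Psi}(\zeta-\ri)^{-2}\rd\zeta$ on $|\zeta-\ri|=1/2$. For type (b) it is the Helffer--Sj\"ostrand formula, with $\rd\varrho=(\pi\Lambda)^{-1}\bar\del\tilde f\,\rd^2\zeta$. Here $\tilde f$ is the usual almost analytic extension of order $K'$ of $f(u)=n\chi'(nu-j)$, supported in the rectangle $(J/\ell)\times[-2,2]$. In this case $\varrho$ annihilates every function that is holomorphic near the rectangle.

For real $\lambda$ we have $|\lambda-\ri\ell|\le(1+|\zeta-\ri|/y)|\lambda-\ell\zeta|$, and so
\begin{equation}\label{e:move}
\frac1{|\lambda-\ell\zeta|}\lesssim\frac1{y|\lambda-\ri\ell|},\qquad
\frac1{\lambda-\ell\zeta}-\frac1{\lambda-\ri\ell}\lesssim\frac1y\Im\frac1{\lambda-\ri\ell}.
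\end{equation}
Suppose that $\max|G_{ij}(\ri\ell)|\le3$. The spectral decomposition and \eqref{e:move} give $G_{ij}(\ell\zeta)\lesssim1/y$. By \eqref{e:rep}, each derivative of $Y$ in the entries is the integral of a polynomial in the $G_{ij}(\ell\zeta)$, and is therefore $\tO(1)$. Hence
\begin{equation}\label{e:crude}
\cD\Phi\lesssim\Phi\quad\text{for every product $\cD$ of at most $K'$ of the operators }\del_{ij},U,R.
\end{equation}
In particular $\av\cD\lesssim1$, by Theorem \ref{t:input}(i). We need no finer bound on individual derivatives.

\begin{lemma}\label{l:entry}
For such products $\cD$ and $i\ne j$, we have $N\av{v_{ii}\cD}\lesssim1$ and
\begin{equation}\label{e:ibp}
N\av{v_{ij}\cD}=\av{\del_{ij}\cD}+t\sum_{2\le r+2s<K}\frac{\sigma_{r+2s+1}}{r!\,s!}\av{\del_{ij}^rS^s\cD}+\tO(1/N).
\end{equation}
Moreover,
\begin{equation}\label{e:flow}
\begin{split}
\frac2N\frac{\rd}{\rd t}\log\bE\Phi_t={}&\sum_{3\le r+2s\le K}\frac{\sigma_{r+2s}}{r!\,s!}\av{B_rS^s}-\sum_{4\le2s\le K}\frac{\sigma_{2s}}{s!}\av{R^s}\\
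&-\dot L_t\av U+\frac2N\dot\tau_t\av{\del_\tau}+\frac1N\av{\mathcal E}+\tO\Big(\frac1{Nq}\Big),
\end{split}
\end{equation}
where $\mathcal E$ is a bounded linear combination of terms with at least one factor.
\end{lemma}

\begin{proof}
Freeze all variables not attached to the pair $ij$, and regard $\cD\Phi$ as a function of $v=v_{ij}$ and $h=h_{ij}$. By the definitions of $M_t$ and $\cX$, its Taylor series at $v=h=0$ is
\begin{equation}\label{e:taylor}
\exp\big(v\del_{ij}-v^2U+h^2R\big)\cD\Phi\big|_0 ,
\end{equation}
with the exponent halved if $i=j$.

We first bound the remainder. W.o.p.\ $|h_{ij}|,|w_{ij}|\le q^{-1/2}$. Let $g,g'$ be the values of $\max_{k,l}|G_{kl}(\ri\ell)|$ at two values of $v$ in this range. The resolvent identity and the Ward identity $\sum_l|G_{kl}|^2=\Im G_{kk}/\ell$ give
\[
|g-g'|\le4q^{-1/2}gg'+2\alpha\sqrt{gg'} .
\]
Thus $g\le2$ implies $g'\le3$. Consequently, on an event of overwhelming probability depending only on the frozen variables, \eqref{e:crude} holds throughout the square $|v|,|h|\le q^{-1/2}$. For small $\eps$, it follows that $\Phi$ varies by at most a factor $2$ on this square. The remainder after degree $k-1$ is therefore $\tO((|v|+|h|)^k\Phi|_0)$. Here $\Phi|_0$ is independent of $(v,h)$, and $\bE\Phi|_0\le3\bE\Phi_t$. Taking $k=2$ and using $\bE v=0$, we get
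\begin{equation}\label{e:restore}
\bE[\cD\Phi|_0]/\bE\Phi_t=\av\cD+\tO(1/N).
\end{equation}
Multiplying by $v$ and taking $k=1$ gives $N\av{v_{ii}\cD}\lesssim1$.

For \eqref{e:ibp}, multiply \eqref{e:taylor} by $Nv$ and take $k=K$. With probability $t$ we have $v=h$, and the exponent is $h\del_{ij}+h^2S$. Otherwise $v=w_{ij}$ is independent of $h$, and every coefficient except that of $\del_{ij}$ has expectation $O(1/N)$. Now apply \eqref{e:restore}.

For \eqref{e:flow}, the dependence on $L_t$ and $\tau_t$ gives the two terms with dots. Differentiating the law of the coins gives the sum over $i\le j$ of the difference between the expectations with $v=h$ and with $v=w:=w_{ij}$. For $i<j$ this difference is given by the operator
\[
\bE\exp(h\del_{ij}+h^2S)-\bE\exp(w\del_{ij}-w^2U+h^2R),
\]
expanded to degree $K$ in $(h,w)$. The parts of degree at most two cancel. The rest of the first exponential gives the first sum in \eqref{e:flow}, and the monomials free of $w$ in the second give the second sum. All coefficients in these sums are $O(1/q)$. So using \eqref{e:restore}, and including $i=j$ in the averages, costs $\tO(1/(Nq))$. The other monomials have coefficients $O(N^{-2})$, and those from the $N$ diagonal pairs have coefficients $O(1/N)$. Together they form $\mathcal E/N$.
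\end{proof}

\subsection{Reduction to cycles}

Let $e$ be a half-edge at a vertex $a$ of a term $T$. Form $T_e$ by moving $e$ to a new vertex $b$. For another half-edge $e'$ at $a$, form $T_{ee'}$ by moving both $e$ and $e'$ to $b$. Finally, with a further new vertex $c$, let
\[
T_r^+=T_e\text{ with $r$ edges $ac$ and one edge $bc$},\qquad
T_r^-=T_e\text{ with one edge $ac$ and $r$ edges $bc$}.
\]

\begin{lemma}\label{l:rot}
We have
\begin{equation}\label{e:rot}
\av T=\sum_{e'\ne e}\av{T_{ee'}}+t\sum_{2\le r+2s<K}\frac{\sigma_{r+2s+1}}{r!\,s!}\av{(T_r^+-T_r^-)S^s}+\tO(1/N),
\end{equation}
where $e'$ runs over the other half-edges at $a$.
\end{lemma}

\begin{proof}
Give the vertices distinct labels, with $i$ at $a$ and $j$ at $b$. For the moment, let $T,T_e,T_{ee'}$ denote the corresponding products of derivatives, without averaging. Put $\mathcal A=e_je_i^T-e_ie_j^T$ and $O=\exp(\theta\mathcal A)$. The function $\Phi$ depends on $M$ only through its spectrum. Hence $T_e\Phi$ is unchanged if we replace $M$ by $OMO^T$ and each $\del_{kl}$ by $\del_{Oe_k,Oe_l}$.

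Differentiate at $\theta=0$. We have $\mathcal Ae_i=e_j$, $\mathcal Ae_j=-e_i$, and $\mathcal Ae_k=0$ otherwise. The matrix moves in the direction $[\mathcal A,M_t]=[\mathcal A,H_t]$. This gives the exact identity
\[
T\Phi=\sum_{e'\ne e}T_{ee'}\Phi+\sum_k(v_{ik}\del_{jk}-v_{jk}\del_{ik})T_e\Phi .
\]
Apply Lemma \ref{l:entry} to the last sum. The two leading contributions $\del_{ik}\del_{jk}$ cancel. Averaging over the labels gives \eqref{e:rot}, since the labelings with a repetition form a fraction $O(1/N)$ of the total.
\end{proof}

Call a term \emph{reduced} if its graph is a disjoint union of cycles. A \emph{pairing} of a term pairs the half-edges at every vertex. Giving each pair its own vertex produces a reduced term.

\begin{proposition}\label{p:red}
For each term $T$ there is a linear combination $[T]$ of reduced terms such that $\av T=\av{[T]}+\tO(1/N)$. Its coefficients are polynomials in $t\sigma_4,t\sigma_6,\dots$ that depend only on $T$ and $K$. Moreover:
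\begin{enumerate}
\item[(i)] every term in $[T]$ has at least as many edges, and at least as many factors, as $T$;
\item[(ii)] $[T]=0$ if $T$ has a vertex of odd degree;
\item[(iii)] up to coefficients of size $O(q^{-2})$, $[T]$ is the sum over all pairings of $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply \eqref{e:rot} repeatedly, according to a fixed rule, at vertices of degree different from $2$, and expand $S=R-Z_1$. Give $\sigma_r$ the order $r-2$, and discard a term once its coefficient has order at least $K$. By \eqref{e:crude}, this costs $\tO(1/N)$. The second sum in \eqref{e:rot} raises the order. The first sum is empty if $\deg a=1$, and lowers the sum of the squared degrees if $\deg a\ge3$. So the procedure ends after a bounded number of steps.

No step removes an edge or a copy of $R$, or joins two components. This proves (i). A graph with a vertex of odd degree has at least two. One of them is not $a$, and it keeps its degree in every term on the right of \eqref{e:rot}. Such a graph never produces a reduced term, which proves (ii). In particular, only odd $r$ contribute in \eqref{e:rot}, because $\deg c=r+1$. Hence only $\sigma_4,\sigma_6,\dots$ occur. Iterating the first sum alone enumerates the pairings, which proves (iii).
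\end{proof}

\subsection{Cycles at the edge}

We now use the fact that $\Phi$ is localized at the edge. Put $\Delta=Z_2-2\tau U$.

\begin{proposition}\label{p:cyc}
Let $M$ satisfy the bound in \eqref{e:apriori} and the eigenvalue counts in Definition \ref{d:test}. Write $\cD\approx\cD'$ if $(\cD-\cD')\Phi\lesssim\Phi/N$ at $M$. Then:
\begin{enumerate}
\item[(i)] $Z_n\approx n\tau^{n-1}U+\binom n2\tau^{n-2}\Delta$;
\item[(ii)] $Z_nZ_{n'}\approx nn'\tau^{n+n'-2}U^2$ and $Z_nR\approx n\tau^{n-1}UR$, and every reduced term with three or more factors is $\approx0$;
\item[(iii)] $U\Phi,R\Phi,\Delta\Phi\lesssim\alpha\Phi$ and $U^2\Phi,UR\Phi,R^2\Phi\lesssim\alpha^2\Phi$;
\item[(iv)] the derivative in the direction $M$ itself satisfies $\frac2N\del_M\approx\frac2N\tau\del_\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every observable satisfies
\[
UY\lesssim\alpha,\qquad U^2Y\lesssim\alpha^2,\qquad(\del_M-\tau\del_\tau)Y\lesssim1 .
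\]
For type (b), this is because only the eigenvalues in $J$ contribute. For type (a), use $|m^{(k)}(\ri\ell)|\le k!\,\ell^{-k}\Im m(\ri\ell)$ for $k\ge1$, together with $\del_Mm(z)=-m(z)-zm'(z)$. Each $R$ differentiates the last argument of $F$ and gives a factor $2\alpha$. The chain rule now proves (iv), and all of (iii) except the bound on $\Delta\Phi$.

Let $\Gamma$ be a disjoint union of cycles. Let $V$ be a matrix with independent columns $g_a\sim\mathcal N(0,I/N)$, one for each vertex. For a symmetric matrix $\Theta$ indexed by the vertices, set
\[
\Omega(\Theta)=\bE_V\Phi(M+V\Theta V^T,x,\tau).
\]
Each vertex has degree two, and $\bE g_ag_a^T=N^{-1}\sum_ie_ie_i^T$. Therefore
\begin{equation}\label{e:gen}
\Gamma\Phi=\bE_V\prod_{\text{edges }ab}\del_{g_ag_b}\Phi=\prod_{\text{edges }ab}\del^\Theta_{ab}\,\Omega\,\Big|_{\Theta=0},
\end{equation}
where $\del_{ab}^\Theta$ differentiates $\Theta$ in the direction $e_ae_b^T+e_be_a^T$.

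We show that $\Omega$ is nearly quadratic in the variable $\hT=(1-\tau\Theta)^{-1}\Theta$. Put $\Xi=V^TG(\ell\zeta)V+\tau I$. Then
\[
\frac{\det(M+V\Theta V^T-\ell\zeta)}{\det(M-\ell\zeta)}=\det(1+\Theta V^TGV)=\det(1-\tau\Theta)\det(1+\hT\,\Xi).
\]
By \eqref{e:rep}, $Y$ has the same derivatives as $\Re\int\log\det(M-\ell\zeta)\,\rd\varrho$. The factor $\det(1-\tau\Theta)$ drops out, since $\int\rd\varrho=0$. Thus, as Taylor expansions to order $K'$,
\begin{equation}\label{e:det}
Y(M+V\Theta V^T)-Y(M)=\sum_{k\ge1}\frac{(-1)^{k-1}}k\Re\int\Tr(\hT\,\Xi)^k\,\rd\varrho .
\end{equation}

We claim that the coefficients of degree $k$ in $\hT$ are $\tO(\alpha\Psi^{k-1})$. Here and in the proof of the claim, bounds refer to any fixed moment norm in $V$. By \eqref{e:move},
\[
\bE_V\Xi=(m(\ell\zeta)+\tau)I\lesssim\Psi/y,\qquad N^{-2}\Tr|G(\ell\zeta)|^2\lesssim\alpha\Psi/y^2 .
\]
The second quantity controls the variances of the entries of $\Xi$, which are Gaussian quadratic forms. Hence $\Xi\lesssim\Psi/y$, and for type (a) the claim follows from \eqref{e:rep}.

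For type (b), let $G_J$ be the part of $G$ coming from the eigenvalues in $J$. Their number is $\tO(\Lambda)$ by assumption, and $\tO(\Psi/\alpha)$ by \eqref{e:count}. So $V^TG_JV\lesssim\min(\Lambda\alpha,\Psi)/y$. Replacing $\Xi$ by $\Xi-V^TG_JV$ therefore changes a product of $k$ entries by $\tO(\Lambda\alpha\Psi^{k-1}y^{-k})$. The new product is holomorphic near the rectangle supporting $\varrho$, so its integral is zero. The claim again follows from \eqref{e:rep}.

Substitute \eqref{e:det} into $F$, and use H\"older's inequality and $\alpha\le\Psi$. For $k+s\ge1$, the coefficients of degree $k$ in $\hT$ of $R^s\Omega$ are
\begin{equation}\label{e:coef}
\tO(\alpha\Psi^{k+s-1}\Phi).
\end{equation}
By \eqref{e:par}, those with $k+s\ge3$ contribute $\tO(\Phi/N)$ to $\Gamma R^s\Phi$.

The low degrees can be computed exactly. By Wick's formula,
\[
\Omega=\Phi+\tfrac12\Tr\Theta\;U\Phi+\tfrac14\Tr\Theta^2\,Z_2\Phi+\tfrac18(\Tr\Theta)^2\,U^2\Phi+\cdots .
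\]
Substituting $\Theta=\hT-\tau\hT^2+\cdots$, we obtain, through degree two,
\begin{equation}\label{e:quad}
\Omega=\Phi+\tfrac12\Tr\hT\;U\Phi+\tfrac14\Tr\hT^2\,\Delta\Phi+\tfrac18(\Tr\hT)^2\,U^2\Phi+\cdots .
\end{equation}
Together with \eqref{e:coef}, this gives the bound on $\Delta\Phi$. Finally,
\[
\Tr\hT=\sum_{n\ge1}\tau^{n-1}\Tr\Theta^n,\qquad\Tr\hT^2=\sum_{n\ge2}(n-1)\tau^{n-2}\Tr\Theta^n .
\]
The derivative of $\Tr\Theta^n$ at $0$ along a set of edges of $\Gamma$ is $2n$ if these edges form a cycle of length $n$, and is $0$ otherwise. Inserting \eqref{e:quad} into \eqref{e:gen} and applying $R^s$ gives (i) and (ii).
\end{proof}

\subsection{The loop equation and the choice of the edge}\label{s:end}

Define a polynomial $\beta_r(u)$ by keeping the single cycles in $[B_r]$ and replacing $Z_n$ by $u^n$. It vanishes for odd $r$. Let
\begin{equation}\label{e:PQ}
P_t(u)=\sum_{r=4}^K\frac{\sigma_r}{r!}\beta_r(u),\qquad Q_t(u)=u^2+t\sum_{r=4}^K\frac{\sigma_r}{(r-1)!}\beta_r(u).
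\end{equation}
These polynomials do not depend on $\Phi$, $\ell$, $L_t$ or $\tau_t$. We define $L_t,\tau_t$ by $L_0=2$, $\tau_0=1$ and
\begin{equation}\label{e:ode}
\dot L_t=P_t'(\tau_t)+\theta_t\big(L_t-Q_t'(\tau_t)\big),\qquad\dot\tau_t=-\theta_t\tau_t,\qquad\text{where}\quad\theta_t=\frac{P_t''(\tau_t)}{Q_t''(\tau_t)} .
\end{equation}
The polynomials $P_t$ and $Q_t-u^2$ have bounded degree and coefficients $O(q^{-2})$. So the solution exists on $[0,1]$, it satisfies \eqref{e:Lt}, and $\theta_t=O(q^{-2})$.

\begin{proof}[Proof of Theorem \ref{t:comp}]
Apply Propositions \ref{p:red} and \ref{p:cyc} to \eqref{e:flow}. They give $\av{\mathcal E}\lesssim\alpha$. The terms with odd $r$ contribute $\tO(1/(Nq))$, and the single cycles contribute $P_t'(\tau)\av U+\frac12P_t''(\tau)\av\Delta$, up to the same error.

A reduced term $T$ with at least two factors has $\av T\lesssim\alpha^2+1/N$. The nine pairings of $B_4$ sum to $6Z_4+3Z_2^2$. Hence, apart from coefficients $O(q^{-4})$, the terms with at least two factors add up to $\sigma_4$ times
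\[
\tfrac18Z_2^2+\tfrac12Z_2S+\tfrac12S^2-\tfrac12R^2\approx\tfrac12\big((\tau U+S)^2-R^2\big)=(\tau-1)UR+\tfrac12(\tau-1)^2U^2 .
\]
Since $\tau-1=O(q^{-2})$, these also end up with coefficients $O(q^{-4})$. This cancellation is the purpose of the shift by $\cX(H_t)$. We conclude that
\begin{equation}\label{e:flow2}
\frac2N\frac{\rd}{\rd t}\log\bE\Phi_t=\big(P_t'(\tau)-\dot L_t\big)\av U+\frac12P_t''(\tau)\av\Delta+\frac2N\dot\tau_t\av{\del_\tau}+\tO\Big(\frac1{Nq}+\frac\alpha N+\frac{\alpha^2}{q^4}\Big).
\end{equation}

To eliminate $\av\Delta$, we compute the derivative in the direction $H_t$ in two ways. By Lemma \ref{l:entry} and the same two propositions,
\begin{equation}\label{e:loop}
\begin{split}
\frac2N\av{\del_{H_t}}=\frac1N\sum_{i,j}\av{v_{ij}\del_{ij}}
&=\av{Z_2}+t\sum_{2\le r+2s<K}\frac{\sigma_{r+2s+1}}{r!\,s!}\av{B_{r+1}S^s}+\tO\Big(\frac1N\Big)\\
&=Q_t'(\tau)\av U+\frac12Q_t''(\tau)\av\Delta+\tO\Big(\frac1N+\frac{\alpha^2}{q^2}\Big).
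\end{split}
\end{equation}
On the other hand, $H_t=M_t+(L_t+\cX(H_t))I$. So \eqref{e:X} and Proposition \ref{p:cyc}(iii),(iv) give
\[
\frac2N\av{\del_{H_t}}=L_t\av U+\frac2N\tau\av{\del_\tau}+\tO\Big(\frac1N+\frac\alpha{\sqrt Nq}\Big).
\]
Since $\alpha/(\sqrt Nq)\le1/N+\alpha^2/q^2$, we arrive at the loop equation
\[
\frac12Q_t''(\tau)\av\Delta=\big(L_t-Q_t'(\tau)\big)\av U+\frac2N\tau\av{\del_\tau}+\tO\Big(\frac1N+\frac{\alpha^2}{q^2}\Big).
\]
Multiply it by $\theta_t=O(q^{-2})$ and substitute into \eqref{e:flow2}. By \eqref{e:ode}, the coefficients of $\av U$ and $\av{\del_\tau}$ vanish. Therefore
\[
\Big|\frac{\rd}{\rd t}\log\bE\Phi_t\Big|\le N^{C\eps}\Big(\frac1q+\frac1{N\ell}+\frac1{Nq^4\ell^2}\Big)\le N^{C\eps}\big(N^{-\fa}+N^{-1/3}+N^{-2\delta}\big).
\]
For $\eps$ small enough in terms of $\fa$ and $\delta$, this is at most $N^{-\eps}$. Integrating in $t$ completes the proof.
\end{proof}

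\appendix
\section{Calculation of the edge}\label{a:L}

\begin{proof}[Proof of \eqref{e:L}]
Let $\pi(T)$ be the number of pairings of $T$ that produce a single cycle. Pairing at one vertex and then at the other gives $\pi(B_4)=3\cdot2$ and $\pi(B_6)=15\cdot8$.

At a vertex of degree four, the only correction of order $q^{-2}$ in \eqref{e:rot} that can produce a single cycle is $\frac16t\sigma_4(T_3^+-T_3^-)$. In $T_3^+$, each of the three pairings at $c$ leaves a subdivision of $T$ with an extra loop at $a$. The loop can be inserted into either passage through $a$, in either direction, so $\pi(T_3^+)=12\pi(T)$. In $T_3^-$ the extra loop is at $b$, where there is only one passage, so $\pi(T_3^-)=6\pi(T)$. The correction thus adds four edges and has weight $t\sigma_4\pi(T)$. Each of the two vertices of $B_4$ contributes a total weight $6t\sigma_4$. Hence, coefficientwise,
\[
\beta_4=6u^4+12t\sigma_4u^8+O(q^{-4}),\qquad\beta_6=120u^6+O(q^{-2}),
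\]
and \eqref{e:PQ} becomes
\begin{equation}\label{e:PQexp}
\begin{split}
P_t&=\tfrac14\sigma_4u^4+\tfrac16\sigma_6u^6+\tfrac12t\sigma_4^2u^8+O(q^{-6}),\\
Q_t&=u^2+t\sigma_4u^4+t\sigma_6u^6+2t^2\sigma_4^2u^8+O(q^{-6}).
\end{split}
\end{equation}
Up to errors $O(q^{-4})$, \eqref{e:ode} gives $\theta_t=\frac32\sigma_4$, $\tau_t=1-\frac32t\sigma_4$ and $L_t=Q_t'(\tau_t)=2+t\sigma_4$. Consequently
\[
\dot L_t=P_t'(\tau_t)+O(q^{-6})=\sigma_4+\sigma_6-\tfrac92t\sigma_4^2+4t\sigma_4^2+O(q^{-6}).
\]
Integrating over $[0,1]$ proves \eqref{e:L}.
\end{proof}

\begin{remark}
We compare $L$ with the constant of \cite{HLY}; this is not used above. Let $m_H$ be the Stieltjes transform of $H$. That constant is the critical value of $(1+Q(u))/u$ near $u=1$. Here $Q$ is an even polynomial of bounded degree, constructed so that $\bE[1+zm_H+Q(m_H)]=O(N^{-1+\delta})$ for bounded $z$ with $\Im z=1$.

Repeat the first line of \eqref{e:loop} and the reduction to cycles at $t=1$ for $\log\det(H-z)$, with no shift and with unnormalized expectations. All its derivatives in the entries are bounded, and the left side is $2\bE[1+zm_H]$. In \eqref{e:gen}, the derivatives of $\Omega$ are those of $\Tr\log(1+m_H\Theta)$ up to $O(1/N)$. So $Z_n$ gives $-2(-m_H)^n+O(1/N)$, and products of cycles give $O(1/N)$. Thus $\bE[1+zm_H+Q_1(-m_H)]=O(1/N)$.

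The moments of $m_H(z)$ converge to the powers of the Stieltjes transform of the semicircle law. Evaluating at finitely many $z$ and inverting a Vandermonde matrix, we find that the coefficients of $Q-Q_1$ are $O(N^{-1+\delta})$. By \eqref{e:PQexp}, the critical value is therefore
\[
2+\sigma_4+\sigma_6+2\sigma_4^2-\tfrac94\sigma_4^2+O(q^{-6}+N^{-1+\delta})=L+O(q^{-6}+N^{-1+\delta}).
\]
Hence either constant may be used in the two theorems of \cite{HLY}.

The expansion of $Q$ printed in the December 2017 version omits the term $2\sigma_4^2u^8$, which accounts for $-\frac54$ in place of $\frac34$. This term can be checked directly. Counting walks on trees shows that the coefficient of $\sigma_4^2$ in $N^{-1}\bE\Tr H^8$ is $6$ to leading order, whereas the equation without the term gives $4$.
\end{remark}

\end{document}
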